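\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Supersymmetry of permutation orbifolds]{Supersymmetry of the
permutation orbifolds of the moonshine module}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $N\ge 2$ we assemble permutation-twisted modules for the
$N$-th tensor power of the moonshine module $V^\natural$ into a simple
vertex operator superalgebra of central charge $24N$. We prove that the
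twist field of the transpositions is an $\mathcal N=1$ supercurrent, and
that the Monster preserves it. The corresponding Ramond space has
$V^\natural_N$ as its space of ground states. Hence the replication
formulas of monstrous moonshine express the constancy of a Witten index,
and the supercharge realizes them by explicit isomorphisms of Monster
modules. One half of the supercharge is the Chevalley--Eilenberg
differential of the positive part of the Monster Lie algebra. The
construction uses only worldsheet geometry and modular invariance. For
the other holomorphic vertex operator algebras of central charge $24$ it
gives a supercurrent in the commutant of the diagonal currents.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Barron, Dong and Mason \cite{BDM} constructed the twisted modules for
permutations of the factors of a tensor power $V^{\otimes N}$ of a vertex
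operator algebra, using a change of variable on the worldsheet. When $V$
comes from a lattice there is also a ``space-time'' construction of these
modules. Barron, Huang and Lepowsky \cite{BHL} found an explicit
isomorphism between the two, and proposed that structures first obtained
from lattices should be carried over to the worldsheet in this way.

The structure of this kind that matters most for moonshine is Borcherds'
Monster Lie algebra \cite{B}. It is built from the moonshine module
$V^\natural$ of \cite{FLM} and a two-dimensional Lorentzian lattice, and
it is analyzed with the no-ghost theorem and the theory of generalized
Kac--Moody algebras. Its twisted denominator identities are the
replication formulas, from which Borcherds deduced the conjectures of
Conway and Norton \cite{CN}. The product side of these identities is also
a generating function for permutation orbifolds of $V^\natural$; see
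\cite{DMVV}, \cite{T} and \cite{Ga}. In those terms the identities say
that an alternating count of states cancels at every level but one. One
would like to find an operator in the orbifold that causes the
cancellation.

In this paper we show that the cause is supersymmetry. In central charge
$24$ the twisted module of a transposition has lowest weight $3/2$. For
each $N\ge2$ we construct a vertex operator superalgebra $NS_N$ from the
permutation-twisted $(V^\natural)^{\otimes N}$-modules, and we prove that
the field of weight $3/2$ generates the Neveu--Schwarz algebra of central
charge $24N$ (Theorems \ref{anticommutator} and \ref{main}). The Monster
acts faithfully on $NS_N$ and fixes this field. On a companion space
$R_N$ we obtain the Ramond algebra. The ground states of $R_N$ form the
Monster module $V^\natural_N$, and the supercharge pairs off all other
states (Theorem \ref{index}). The supercharge has two halves, which join
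and split cycles. The joining half defines a Lie bracket, and the
resulting Lie algebra is the positive part of Borcherds' algebra (Theorem
\ref{lie}).

Several ingredients come from earlier work. Mandelstam \cite{M}
described the joining and splitting of strings by the surfaces used
below, and Dijkgraaf, Verlinde and Verlinde \cite{DVV} identified this
interaction with the twist field of a transposition; see \cite{AF} for
$24$ free bosons and \cite{EM} for the comparison with covariant string
amplitudes. Correlation functions of twist fields were related to
branched covers in \cite{LM} and, for vertex operator algebras, in
\cite{Gu2}. Lemma \ref{flat} is a form of the light-cone measure in the
critical dimension; compare the tau functions of \cite{KK}. Symmetric
products with altered statistics appear in \cite{Di}. The square of our
supercharge plays the role of the Laplacian of Kostant \cite{Ko} and
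Garland--Lepowsky \cite{GL}. Dixon, Ginsparg and Harvey \cite{DGH} found
a supercurrent among the twist fields of the Leech lattice, in a
superalgebra on which the Monster does not act. In \cite{PPV} the
denominator identity is interpreted as an index of a heterotic string,
where supersymmetry is supplied by the right-moving sector. To our
knowledge, the supersymmetry of the permutation orbifolds themselves has
not been observed before.

In Section \ref{construction} we define the spaces and the twist field.
In Section \ref{ode} we prove a differential equation, which is where the
number $24$ is essential. In Section \ref{residues} we apply the residue
theorem on moduli spaces of genus zero and genus one. Section \ref{susy}
contains the main results, and Section \ref{moonshine} contains the
applications to moonshine.

\noindent{\bf Notation} We write $z_{ij}=z_i-z_j$ and
$\sigma(m)=(-1)^{m(m-1)/2}$. The Schwarzian derivative is denoted by
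$\{\,,\}$. The relation $A\sim A'$ means $A/A'\to1$ in the limit under
discussion.

\subsection{Holomorphic vertex operator algebras and conformal blocks}

Throughout, $V=\coprod_{h\ge0}V_h$ is a simple, self-contragredient,
rational and $C_2$-cofinite vertex operator algebra with $V_0=\C\one$. We
assume that its central charge is $24$ and that it is holomorphic, that
is, $V$ is its only irreducible module. Let $(\,,)$ be its invariant
bilinear form with $(\one,\one)=1$, and recall that $L(1)V_1=0$. The
moonshine module has $V_1=0$. By \cite{DJJR} it is the only such example,
but we do not use this.

A vector $a\in V$ and a local coordinate $s$ centered at a point $p$ of a
Riemann surface determine an element $a^s$ of the fiber at $p$ of the
vertex algebra bundle (\cite{H}, \cite{FB}). If $F$ is a function with
$dF(p)\ne0$, we put $a^F(p)=a^{F-F(p)}$. Changes of coordinate act
through the operators $L(j)$, $j\ge0$. In particular,
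\begin{equation}\label{coord}
a^{cs}=c^{-h}a^s\quad(a\in V_h),\qquad
\omega^s=(dz/ds)^2\,\omega^z+2\{z,s\}\one ,
\end{equation}
and if $z=s+bs^3+\cdots$ and $a\in V_2$, then $a^s=a^z+bL(2)a$.

A {\it conformal block} $\Phi$ on a compact Riemann surface assigns a
number $\Phi(a_1^{s_1},\dots,a_k^{s_k})$ to any insertions at distinct
points. Inserting $\one$ has no effect. As a function of the position of
one insertion, $\Phi$ is meromorphic, and its expansions at the other
insertions are given by vertex operators. We write $\Phi(\emptyset)$ for
the value with no insertions. On the sphere and on $\C^\times/q^\Z$ we
have the blocks $\langle\ \rangle$ obtained by analytic continuation from
\[
(\one,Y(a_1,z_1)\cdots Y(a_k,z_k)\one),\qquad
\tr_VY(a_1,w_1)\cdots Y(a_k,w_k)q^{L(0)-1}.
\]
For insertions at $0$ and $\infty$ on the sphere,
$\langle a^z,b^{1/z}\rangle=(a,b)$. We use three known results.

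\begin{enumerate}
\item[(B1)] On a connected surface of genus $0$ or $1$, every conformal
block is a multiple of $\langle\ \rangle$. This follows from the
factorization theorem of \cite{DGT}.
\item[(B2)] The block $\langle\ \rangle$ is independent of the
uniformization. In genus one this is Zhu's theorem \cite{Z}. The
character of $SL_2(\Z)$ that occurs there is trivial, because it is
trivial on $\tau\mapsto\tau+1$.
\item[(B3)] Let a surface, possibly disconnected, be sewn along pairs of
points by equations $ss'=u$ between local coordinates. Given a block on
it, insert $\sum_hu^h\sum_b b^s\otimes(b')^{s'}$ at each pair, where $b$
and $b'$ run over dual bases of $V_h$. For small values of the parameters
$u$, the series converges absolutely and locally uniformly to a block on
the sewn surface \cite{Gu1}.
\end{enumerate}

\subsection{Permutation-twisted modules}\label{bdm}

For $a\in V$ let $a^{(i)}\in V^{\otimes m}$ have $a$ in position $i$ and
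$\one$ elsewhere, and put $\hat a=\sum_ia^{(i)}$. By \cite{BDM}, the
space $V$ is an irreducible twisted $V^{\otimes m}$-module for an
$m$-cycle. With $f(z)=z^m$, the vertex operator of $\hat a$ on it is
\begin{equation}\label{hat}
\hat a(x)=\sum_{f(p)=x}Y\bigl(a^f(p),p\bigr),
\end{equation}
where $a^f(p)$ is identified with a vector of $V$ by means of the
coordinate $z-p$. The modes of $\hat a(x)$ change the weights of $V$ by
multiples of $m$. For a general permutation one takes the tensor product
over its cycles.

\section{The setting and the ``worldsheet'' construction of the twist
field}\label{construction}

\subsection{The setting}

We treat the Ramond case $\e=0$ and the Neveu--Schwarz case $\e=1$
together. For a nonzero integer $m$, put
\begin{equation}\label{match}
\g_{m,n}=V_{1+mn}\qquad\text{for } n\in\Z+\e(m-1)/2 .
\end{equation}
Let $\g_m=\coprod_n\g_{m,n}$, $\g=\coprod_{m\ne0}\g_m$ and
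$\fu=\coprod_{m>0}\g_m$. A vector of $\g_m$ is said to have {\it order}
$m$. We adopt the following {\it sign rule}: interchanging adjacent
vectors of orders $m$ and $m'$ produces the factor $-(-1)^{\e mm'}$. A
multilinear form obeying this rule is called {\it alternating}.

Let $\F$ be the associative algebra generated by $\fu$ subject to the
sign rule, and let $\F_N$ be its part of total order $N$. We write $R_N$
for $\F_N$ when $\e=0$, and $NS_N$ when $\e=1$. A factor of order $m$
represents a cycle of length $m$.

The operators (\ref{hat}) preserve $\g_m$, and we extend them to $\F$ as
derivations. By \cite{BDM} they are mutually local, the modes $L_k$ of
$\hat\omega(x)$ satisfy the Virasoro relations with central charge $24N$
on $\F_N$, and $[L_{-1},\hat a(x)]=\frac{d}{dx}\hat a(x)$. For
$\rho=\log f$ and $f=z^m$, formula (\ref{coord}) gives
\begin{equation}\label{omega}
\omega^\rho=f^2\omega^f-\one=m^{-2}(z^2\omega^z-\one).
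\end{equation}
Hence $L_0$ acts on $\g_{m,n}$ by $m+n$. Since $n\ge-1/m$, its
eigenspaces on $\F_N$ are finite dimensional.

\subsection{String diagrams}

A {\it diagram} is a compact connected Riemann surface with distinct
points $p_1,\dots,p_k$ and a meromorphic function $f$ with divisor
$\sum m_ip_i$, where all $m_i\ne0$. Put $\rho=\log f$. Let $c_l$ be the
zeros of $d\rho$, and put $x_l=f(c_l)=e^{\rho_l}$. A {\it string
coordinate} at $p_i$ is a local coordinate $t_i$ with $f=t_i^{m_i}$. If
$X$ lies in a tensor product of powers of the cotangent lines at the
$p_i$, then $X[t]$ denotes its coefficient with respect to
$dt_1,\dots,dt_k$. The same notation is used for other coordinates.

On the sphere write $f=\lambda\prod_i(z-z_i)^{m_i}$, let $\partial_i$ be
the vector $\partial/\partial z$ at $z_i$, and define
\begin{gather*}
\Psi=\lambda^{-1}\prod_{i<j}z_{ij}^{m_im_j}\prod_i(dz_i)^{m_i(m_i-1)/2},\\
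\nu=-z_{12}^2\,\partial_1\partial_2\quad(k=2),\qquad
\nu=z_{12}z_{23}z_{31}\,\partial_1\partial_2\partial_3\quad(k=3).
\end{gather*}
The tensor $\nu$ is M\"obius invariant. The tensor $\Psi$ is needed only
for $\e=1$, where it fixes a square root.

\begin{lem}\label{psi}
We have $\Psi[t]^2=\kappa\prod_lx_l$, where $\kappa\ne0$ depends only on
the $m_i$. The tensor $\Psi$ does not depend on the coordinate $z$.
\end{lem}

\begin{proof}
By continuity we may assume that the $c_l$ are finite. Then
$\rho'=\gamma\prod_l(z-c_l)/\prod_i(z-z_i)$ for a constant $\gamma$.
Taking residues gives $\gamma\prod_l(z_i-c_l)=m_i\prod_{j\ne i}z_{ij}$.
Since $\sum m_i=0$, it follows that
\[
\prod_lx_l=\lambda^{k-2}\prod_im_i^{m_i}\prod_{i\ne j}z_{ij}^{m_i}.
\]
Also $(dt_i/dz)^{m_i}=\lambda\prod_{j\neq i}z_{ij}^{m_j}$ at $z_i$, which
gives $\Psi[t]^2=\pm\lambda^{k-2}\prod_{i\ne j}z_{ij}^{m_i}$. This proves
the first assertion. It shows that $\Psi$ is independent of $z$ up to
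sign. The sign is constant, because the coordinates in which all $p_i$
are finite form a connected set.
\end{proof}

Letting $z_k\to\infty$, we find for
$f=\lambda\prod_{i<k}(z-z_i)^{m_i}$ that
\begin{equation}\label{infty}
\begin{gathered}
\Psi[z,\dots,z,1/z]=\sigma(m_k)\lambda^{-1}\prod_{i<j<k}z_{ij}^{m_im_j},\\
\nu[z,1/z]=1,\qquad\nu[z,z,1/z]=z_{12}.
\end{gathered}
\end{equation}

Consider a three-point sphere. It has one critical value $x_1$. For
$v_i\in V_{h_i}$ put $n_i=(h_i-1)/m_i$ and
\[
\widetilde\Gamma(v_1,v_2,v_3)
=\nu[t]\,\Psi[t]^\e\langle v_1^{t_1},v_2^{t_2},v_3^{t_3}\rangle .
\]
When $f$ is rescaled, this number varies as $x_1^{\e/2-n_1-n_2-n_3}$.
Multiplying $t_i$ by an $m_i$-th root of unity $\zeta$ multiplies it by
\begin{equation}\label{rotate}
\zeta^{1-h_i-\e m_i(m_i-1)/2}.
\end{equation}
This factor equals $1$ for all such $\zeta$ exactly when $(m_i,n_i)$
satisfies the condition in (\ref{match}). We may therefore define
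$\Gamma(v_1,v_2,v_3)$, for $v_i\in\g_{m_i,n_i}$, as the value of
$\widetilde\Gamma$ when $x_1=1$. We set $\Gamma=0$ if $\sum m_i\ne0$.
Then $\Gamma$ is an alternating form on $\g$. For $r\in\Z+\e/2$, let
$\Gamma_r$ be its component with $\sum n_i=r$.

The same formula on a two-point sphere defines
\[
B(v,v')=\sigma(-m)^\e(v,v')\qquad(v\in\g_m,\ v'\in\g_{-m}),
\]
and $B(v',v)=(-1)^{\e m}B(v,v')$. Other pairs of orders are orthogonal.
We write $B(v,v';a)$ when $a^\rho(p)$ is also inserted at a point with
$f(p)=1$. By (\ref{rotate}) the choice of $p$ does not matter. Similarly,
$B(v,v';\Theta(p,p'))$ denotes the insertion of $\Theta\in V\otimes V$ at
two such points.

\subsection{The twist field}

Let $\{e_\alpha\}$ be a homogeneous basis of $\g$, and define $e^\alpha$
by $B(e_\alpha,e^\beta)=\delta_{\alpha\beta}$. For $u,u'\in\fu$ put
\[
D^-_r(uu')=\sum_\alpha\Gamma_r(e_\alpha,u,u')\,e^\alpha,\qquad
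D^+_r(u)=\frac12\sum_{\alpha,\beta}
\Gamma_r(e_\beta,e_\alpha,u)\,e^\alpha e^\beta ,
\]
where $e_\alpha$ and $e_\beta$ have negative order. Both sums are finite.
To apply $D_r^-$ to a monomial of $\F$, move a pair of factors to the
front by the sign rule, apply the formula to them, and sum over the
unordered pairs. Extend $D_r^+$ in the same way, using single factors.
Define
\[
Q_r=D^-_r-D^+_r,\qquad Q(x)=\sum_{r\in\Z+\e/2}Q_rx^{-r-3/2}.
\]
The operator $Q_r$ preserves $\F_N$, lowers $L_0$ by $r$, and commutes
with $\Aut V$.

\section{A differential equation in central charge 24}\label{ode}

The product of two twist fields involves diagrams with two critical
points. There are two types.

A diagram of {\it type I} is a four-point sphere. We may take its points
to be $\xi,0,1,\infty$. Put
\[
\theta=z_{23}z_{34}z_{42}\,dz_1\otimes\partial_1\partial_2\partial_3\partial_4,
\qquad\text{so that}\quad\theta[z,z,z,1/z]=-d\xi .
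\]
Here $z_2,z_3,z_4$ are held fixed. Up to a constant, the one-form is the
contraction of $dz_1\wedge\dots\wedge dz_4$ with the three generators of
the M\"obius group. So $\theta$ is well defined on the moduli space, and
it changes sign when two points are interchanged.

A diagram of {\it type II} is a torus $\C^\times/q^\Z$ with two points of
orders $m$ and $-m$, where $m\ge2$. Thus $p_2-p_1$ is a nonzero
$m$-torsion point. Let $w$ be the coordinate on $\C^\times$, and put
\[
z=\log w,\qquad\xi=\log q,\qquad\theta=d\xi\otimes\partial_1\partial_2 .
\]
To define $\Psi$, write $f\sim a_1(z-z_1)^m$ at $p_1$ and
$f\sim a_2(z-z_2)^{-m}$ at $p_2$. Put $A=(-1)^ma_1/a_2$ and
\begin{equation}\label{psitorus}
\Psi[z,z]=\begin{cases}\psi A^{m/2}&\text{if $m$ is even},\\
A^{(m-1)/2}f(p_0)/a_2&\text{if $m$ is odd}.\end{cases}
\end{equation}
Here $\psi=1$ if $\frac m2(p_2-p_1)=0$ and $\psi=-1$ otherwise, and
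$p_0=p_1+\frac{m+1}2(p_2-p_1)$. As before, $\Psi$ has degree
$m_i(m_i-1)/2$ at $p_i$. Both $\theta$ and $\Psi$ are independent of the
uniformization. The function $f(z)f(z_1+z_2-z)$ is the constant
$(-1)^ma_1a_2$, and $c_1+c_2=p_1+p_2$ by Abel's theorem. So this constant
equals $x_1x_2$, and for odd $m$ it equals $f(p_0)^2$. It follows that
$\Psi[z,z]^2=A^m$ and $\Psi[t]^2=x_1x_2$, as in Lemma \ref{psi}.

For either type, $\rho_1$ and $\rho_2$ are local coordinates on the space
of diagrams where $c_1\ne c_2$, by Riemann's existence theorem. The
modulus $\xi$ depends only on $y=\rho_1-\rho_2$. Call a holomorphic
family of blocks $\Phi$ {\it horizontal} if
\[
\frac{\partial}{\partial\rho_l}\Phi(\emptyset)
=\Res_{c_l}\Phi(\omega^\rho)\,d\rho\qquad(l=1,2).
\]
By (B1), two nonzero horizontal families have a locally constant ratio.

\begin{lem}\label{flat}
Write $\theta[t]=\Lambda\,dy$. Then $\Lambda\langle\ \rangle$ is
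horizontal.
\end{lem}

\begin{proof}
By symmetry it suffices to take $l=1$. Primes denote derivatives in $z$.
Let $\chi=\partial z/\partial\rho_1$, the derivative being taken at fixed
$\rho$ and $\rho_2$. Holding $\rho$ fixed also fixes the local
coordinates $t_i$ and $(\rho-\rho_2)^{1/2}$, so $\chi\,\partial_z$ is
holomorphic away from $c_1$. Near $c_1$ we have $\chi=\chi_1-1/\rho'$,
where $\chi_1$ is the derivative of $z$ at fixed $(\rho-\rho_1)^{1/2}$
and is holomorphic. In type I, $\chi(0)=\chi(1)=0$, $\chi=O(z)$ at
$\infty$, and $\chi(\xi)=\partial\xi/\partial\rho_1$. In type II, $\chi$
has period $2\pi i$ and $\chi(z+\xi)-\chi(z)=\partial\xi/\partial\rho_1$.

Put $g=\xi(\xi-1)/(z(z-1)(z-\xi))$ in type I and $g=1$ in type II. The
residue theorem for $\chi g\,dz$, and its analogue for $\rho_2$, give
\begin{equation}\label{rauch}
\frac{d\xi}{dy}=\frac{g(c_1)}{\rho''(c_1)}=-\frac{g(c_2)}{\rho''(c_2)} .
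\end{equation}
In type I, the residues of $\rho'$ show that
$(z_i-c_1)(z_i-c_2)=-(m_i/m_4)\prod_{j\le3,\,j\ne i}z_{ij}$ for $i\le3$.
Hence $g(c_1)g(c_2)$ is constant in both types. Up to a constant factor,
therefore,
\[
\Lambda=\rho''(c_1)^{-1/2}\rho''(c_2)^{-1/2}\prod_i\frac{dt_i}{dz}(p_i),
\]
with $z$ replaced by $1/z$ at $p_i=\infty$.

Now apply the residue theorem to the single-valued form
$\chi'\rho''\,dz/\rho'$. Its residue is $-\chi'(p_i)$ at a finite point
$p_i$, it is $\chi'(\infty)$ at $\infty$, and it is $\chi'(c_2)$ at
$c_2$. These are the logarithmic derivatives in $\rho_1$ of the
corresponding factors of $\Lambda$. The residue at $c_1$ is
$\chi_1'(c_1)+\Res_{c_1}(\rho'')^2dz/(\rho')^3$, and $\chi_1'(c_1)$ is
the logarithmic derivative of $\rho''(c_1)^{-1/2}$. Thus
\[
\frac{\partial\log\Lambda}{\partial\rho_1}
=-\Res_{c_1}\frac{(\rho'')^2}{(\rho')^3}\,dz
=-2\Res_{c_1}\frac{\{\rho,z\}}{\rho'}\,dz .
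\]
The second equality holds because $d(\rho''/(\rho')^2)$ has no residue.
On the other hand, (\ref{coord}) gives
\[
\langle\omega^\rho\rangle\,d\rho
=\bigl(\langle\omega^z\rangle-2\{\rho,z\}\langle\emptyset\rangle\bigr)
\frac{dz}{\rho'} .
\]
The coefficient $2$ here is $24/12$, and it agrees with the one above. It
remains to check that
$\partial\langle\emptyset\rangle/\partial\rho_1
=\langle\omega^z\rangle/\rho''(c_1)$. In type I both sides vanish. In
type II, $\langle\omega^z\rangle=d\langle\emptyset\rangle/d\xi$, and we
use (\ref{rauch}).
\end{proof}

Near the boundary of moduli space, diagrams can be obtained by sewing in
two ways.

{\it Sewing of the first kind.} Take two three-point spheres, with
critical values $x_1$ and $x_2$ and blocks $\nu[t]\langle\ \rangle$. Sew
them along one or two pairs of points of opposite orders, by equations
$tt'=1$ between string coordinates. The functions $f$ fit together. In
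coordinates that do not vary with the $x_l$, the sewing parameters are
roots of $x_1/x_2$ or of its inverse, and we assume that they are small.

{\it Sewing of the second kind.} Let $C_0$ consist of one or two
two-point spheres, with the product $\Phi_0$ of the blocks
$\nu[t]\langle\ \rangle$. Choose distinct points $p,p'$ with
$f(p)=f(p')=x=e^{\rho_0}$, one on each sphere if there are two. Take
another sphere, with the function $\eta=z+1/z$. Sew its points $0$ and
$\infty$ to $p$ and $p'$ by $(\rho-\rho_0)\eta^{-1}=\delta$. Then $\rho$
extends as $\rho_0+\delta\eta$, so that $\rho_{1,2}=\rho_0\pm2\delta$.
The sewn block is
\begin{equation}\label{second}
\Phi=\sum_{h\ge0}\delta^h\,\Phi_0\bigl(\,\cdots,\Xi_h^\rho(p,p')\bigr),
\end{equation}
where $\Xi_h\in(V\otimes V)_h$ is dual to the form
$\langle a^{1/\eta},b^{1/\eta}\rangle$. With $s=1/\eta$ we have
$z=s+s^3+\cdots$ at $0$, and likewise for $1/z$ at $\infty$. Hence
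\begin{equation}\label{xi}
\Xi_0=\one\otimes\one,\qquad\Xi_1=0,\qquad
\Xi_2=\omega\otimes\one+\one\otimes\omega+\sum_bb\otimes b',
\end{equation}
where $b,b'$ run over dual bases of $V_1$.

\begin{lem}\label{sewn}
A block $\Phi$ obtained by sewing of the first kind is horizontal. For
sewing of the second kind, $\delta^{-3}\Phi$ is horizontal.
\end{lem}

\begin{proof}
By (B3) we may compute term by term. By (\ref{omega}), the residue of
$\omega^\rho d\rho$ at a point $p_i$ carrying $v^{t_i}$, with
$v\in V_{h_i}$, is multiplication by $(h_i-1)/m_i$. On a three-point
sphere the residue at the critical point is therefore multiplication by
$\sum_i(1-h_i)/m_i$. This is also the degree of
$\nu[t]\langle v_1^{t_1},v_2^{t_2},v_3^{t_3}\rangle$ in the critical
value, which proves the first assertion.

For the second kind, $\Phi(\emptyset)$ does not depend on $\rho_0$. The
residues of $\Phi(\omega^\rho)d\rho$ at $c_1$ and $c_2$ add up to zero,
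since $\sum1/m_i=0$. This is the required equation in the direction
$\partial/\partial\rho_0$. Next apply the residue theorem to
$\eta\,\omega^\eta d\eta$ on the added sphere. Its residue at each pole
of $\eta$ is $-L(0)$, so
\[
\delta\frac{\partial}{\partial\delta}\Phi(\emptyset)
=\sum_l\Res_{c_l}(\rho-\rho_0)\Phi(\omega^\rho)\,d\rho .
\]
Since $2\{(\rho-\rho_l)^{1/2},\rho\}=\frac34(\rho-\rho_l)^{-2}$, we have
$\Res_{c_l}(\rho-\rho_l)\Phi(\omega^\rho)d\rho=\frac32\Phi(\emptyset)$.
Subtracting these two terms gives the equation for $\delta^{-3}\Phi$ in
the direction
$\delta\,\partial/\partial\delta=\sum_l(\rho_l-\rho_0)\partial/\partial\rho_l$.
\end{proof}

\section{Residue calculations in genus zero and genus one}\label{residues}

Fix $r,s\in\Z+\e/2$. For a diagram of type I or II and vectors
$v_i\in\g_{m_i,n_i}$ with $\sum n_i=r+s$, define the one-form
\[
\Omega=\theta[t]\,\Psi[t]^\e\,\langle v_1^{t_1},v_2^{t_2},\dots\rangle\,\varphi,
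\qquad
\varphi=x_1^{r-\e/2}x_2^{s-\e/2}+x_1^{s-\e/2}x_2^{r-\e/2}.
\]
It is unchanged if $f$ is rescaled or other string coordinates are
chosen. The function $\varphi$ is a symmetric Laurent polynomial in $x_1$
and $x_2$, which are never $0$ or $\infty$. Hence $\Omega$ is holomorphic
on the moduli space, also where $c_1=c_2$. Put
\[
\Theta=\Xi_2+2(r-s)^2\,\one\otimes\one .
\]

By Lemmas \ref{flat} and \ref{sewn}, near a boundary point
$\theta[t]\langle\ \rangle$ is a constant multiple of $\Phi\,dy$ or of
$\delta^{-3}\Phi\,dy$, where $\Phi$ is the sewn block. Also $\Psi[t]$ is
a constant multiple of $(x_1x_2)^{1/2}$. Thus leading terms determine
$\Omega$ exactly. We record two rules for using this.

For the first kind, suppose that $f\sim az^\mu$ at the point $z=0$ of one
sphere, and that this point is sewn to the point $\infty$ of a sphere
with coordinate $z'=z/\xi$. To leading order, $t=bz$ and
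$t'=1/(b\xi z')$, where $b^\mu=a$. Passing from $(z,1/z')$ to $(t,t')$
therefore multiplies
\begin{equation}\label{neck}
\text{the product of the $\nu$'s by }\xi^{-1},\qquad
\text{and that of the $\Psi$'s by }a\,\xi^{\mu(\mu+1)/2}.
\end{equation}
Products of $\nu$'s and of $\Psi$'s are always taken below with string
coordinates at the sewn points.

For the second kind, let $\nu_0$ and $\Psi_0$ be the products over the
components of $C_0$. Suppose that $\delta^2$ vanishes to first order at
the boundary point, and that
\begin{equation}\label{lead}
\theta\,\langle\emptyset\rangle\sim\kappa\,\nu_0\,\delta^{-4}d(\delta^2),
\qquad\Psi\sim x\Psi_0 .
\end{equation}
Scale $f$ so that $x=1$. Then $\varphi=2\cosh(2(r-s)\delta)$. By
(\ref{second}) and (\ref{xi}),
\begin{equation}\label{contact}
\Res\Omega=2\kappa\,\Psi_0[t]^\e\,
\Phi_0\bigl(v_1^{t_1},v_2^{t_2},\dots,\Theta^\rho(p,p')\bigr).
\end{equation}

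\subsection{Genus zero}

Write $\Theta=\sum\Theta'\otimes\Theta''$, and define
\begin{align*}
P(v_1,v_2,v_3,v_4)&=\sum_\alpha\Gamma_r(v_1,v_2,e^\alpha)
\Gamma_s(e_\alpha,v_3,v_4)+(r\leftrightarrow s),\\
Z(v_1,v_2,v_3,v_4)&=2m_1m_3\sum B(v_1,v_2;\Theta')B(v_3,v_4;\Theta'').
\end{align*}
Here $P=0$ if $m_1+m_2=0$, and $Z=0$ otherwise. Let $\Alt$ denote the sum
over the three orderings $(1,2,3,4)$, $(1,3,2,4)$ and $(1,4,2,3)$ of the
arguments, with signs given by the sign rule.

\begin{prop}\label{genus0}
If $\sum m_i=0$ and $\sum n_i=r+s$, then
$\Alt(P+Z)(v_1,v_2,v_3,v_4)=0$.
\end{prop}

\begin{proof}
The form $\Omega$ is alternating in the $v_i$, and it is holomorphic for
$\xi\ne0,1,\infty$. By the residue theorem it suffices to show that its
residue at $\xi=0$ is $P+Z$. Write
$f=\lambda(z-\xi)^{m_1}z^{m_2}(z-1)^{m_3}$, and put $m=m_1+m_2$,
$a=(-1)^{m_3}\lambda$ and $z'=z/\xi$. As $\xi\to0$ the diagram separates
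into two spheres, with the functions
\[
f_L=a\xi^m(z'-1)^{m_1}(z')^{m_2},\qquad f_R=\lambda z^m(z-1)^{m_3}.
\]
With respect to the coordinates $(z',z',z,1/z)$ at the four points,
\begin{equation}\label{asym}
\theta=-\xi^{-2}d\xi,\qquad
\Psi\sim\sigma(m_4)(-1)^{mm_3}\lambda^{-1}\xi^{m(m-1)/2}.
\end{equation}

Suppose that $m\ne0$. The left sphere has points $(1,0,\infty)$ of orders
$(m_1,m_2,-m)$, and the right sphere has points $(0,1,\infty)$ of orders
$(m,m_3,m_4)$. The nearby diagrams arise by sewing of the first kind. The
parameter $u=(x_1/x_2)^{1/m}$ is a local coordinate at $\xi=0$. Comparing
(\ref{asym}) with (\ref{infty}) and (\ref{neck}), we get
$\theta\sim\nu_L\nu_R\,du/u$ and $\Psi\sim\sigma(-m)\Psi_L\Psi_R$. Hence
\[
\Omega=\sigma(-m)^\e\sum_h\sum_b
\widetilde\Gamma(v_1,v_2,b')\,\widetilde\Gamma(b,v_3,v_4)\,\varphi\,\frac{du}u ,
\]
where $b,b'$ run over dual bases of $V_h$. Put $n=(h-1)/m$. The part of
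the $h$-th term that comes from the first summand of $\varphi$ is
proportional to $(x_1/x_2)^{r+n-n_1-n_2}\,du/u$. It has a residue only if
$n=n_1+n_2-r$. In that case $(m,n)$ satisfies the condition in
(\ref{match}), and the residue is the first sum in $P$. The second
summand of $\varphi$ gives the other sum.

Suppose that $m=0$. For $|\xi|\ll|z|\ll1$ we have
$\rho\approx\log a-m_3z-m_1\xi/z$. The nearby diagrams arise by sewing of
the second kind, with $x\sim a$ and $\delta^2\sim m_1m_3\xi$. In the
coordinates of (\ref{asym}) we have $\nu_0=-1$ and
$\Psi_0=\sigma(m_4)(a\lambda)^{-1}$. So (\ref{lead}) holds with
$\kappa=m_1m_3$, and (\ref{contact}) equals $Z$.
\end{proof}

\subsection{Genus one}

For $v_1,v_2$ of opposite orders, define
\[
H(v_1,v_2)=\sum_{\alpha,\beta}\Gamma_r(v_1,e^\alpha,e^\beta)
\Gamma_s(e_\beta,e_\alpha,v_2)+(r\leftrightarrow s),
\]
where the orders of $e_\alpha$ and $e_\beta$ have the same sign as the
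order of $v_1$.

\begin{prop}\label{genus1}
If $m_1+m_2=0$ and $n_1+n_2=r+s$, then
\[
H(v_1,v_2)=-4\sum_{\{p,p'\}}B\bigl(v_1,v_2;\Theta(p,p')\bigr),
\]
where $\{p,p'\}$ runs over the unordered pairs of distinct points of
$f^{-1}(1)$ on the two-point sphere.
\end{prop}

\begin{proof}
Interchanging $v_1$ and $v_2$ multiplies both sides by $(-1)^{\e m_1}$,
and both sides vanish if $m_1=\pm1$. So assume $m=m_1\ge2$. On
$\C^\times/q^\Z$ take $p_1=1$ and $p_2=\alpha$, where $\alpha\neq1$ and
$\alpha^m=q^j$ with $0\le j<m$. Then
\[
f=\lambda w^j\Bigl(\frac{\vartheta(w)}{\vartheta(w/\alpha)}\Bigr)^m,
\qquad\vartheta(w)=(1-w)\prod_{i\ge1}(1-q^iw)(1-q^i/w).
\]
Write the sum of $\Omega$ over these $m^2-1$ points $\alpha$ as
$F\,dq/q$. By (B2), $F$ is holomorphic on the upper half-plane and
modular of weight $2$ for $SL_2(\Z)$. The expansions below show that it
is meromorphic at $q=0$. Hence its constant term is zero. We compute the
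contribution of each $j$ to this constant term.

{\it The case $j=0$.} Here $\alpha=\zeta\neq1$ is an $m$-th root of
unity. As $q\to0$ we obtain the two-point sphere with
$f=\lambda((w-1)/(w-\zeta))^m$, and $f=\lambda$ at both $0$ and $\infty$.
For $|q|\ll|w|\ll1$,
\[
\rho\approx\log\lambda-m(1-\zeta^{-1})w-m(1-\zeta)q/w .
\]
This is sewing of the second kind at $0$ and $\infty$. With respect to
$z=\log w$ we have
\[
\nu_0=-(1-\zeta)^2/\zeta,\qquad
\Psi_0=\lambda^{-1}(1-\zeta)^{-m^2}\zeta^{m(m+1)/2},
\]
and $x\sim\lambda$, $\delta^2\sim m^2\nu_0q$. Moreover,
$\theta\langle\emptyset\rangle\sim q^{-2}dq$ and $A\to(1-\zeta)^{-2m}$.
For even $m$ we have $\psi=\zeta^{m/2}$. For odd $m$ we have
$f(p_0)\sim-\lambda$ and $a_2\sim\lambda(\zeta-1)^m$. In both cases
(\ref{psitorus}) gives $\Psi\sim x\Psi_0$. So (\ref{lead}) holds with
$\kappa=m^2$.

The two sewn points differ by the rotation $\zeta$ of the two-point
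sphere. As $\zeta$ varies, we obtain each ordered pair of distinct points
of the fiber once up to rotation. By (\ref{contact}), the total
contribution of $j=0$ is
\begin{equation}\label{j0}
4m\sum_{\{p,p'\}}B\bigl(v_1,v_2;\Theta(p,p')\bigr).
\end{equation}

{\it The case $0<j<m$.} Put $k=m-j$, $\beta=q/\alpha$ and $w'=w/\alpha$.
Then $\alpha^k=\beta^j$. The torus separates into two spheres, with
\[
f_L=\lambda\alpha^m(w-1)^mw^{-k},\qquad
f_R=(-1)^m\lambda\alpha^j(w'-1)^{-m}(w')^j .
\]
Their points $(1,0,\infty)$ have orders $(m,-k,-j)$ and $(-m,j,k)$. This
is sewing of the first kind along two pairs. Apply (\ref{neck}) with
$(\mu,\xi)=(-k,\alpha)$ and with $(\mu,\xi)=(j,\beta)$. Together with
(\ref{infty}), this gives
\[
\nu_L\nu_R=q^{-1},\qquad\Psi_L\Psi_R=\sigma(-j)\sigma(k)\,\Pi,
\qquad\text{where }\Pi=\alpha^{k(k-1)/2}\beta^{j(j+1)/2}.
\]

We claim that $\Psi\sim(-1)^j\Pi$. We have $A\sim\alpha^k=\beta^j$ and
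$a_2\sim(-1)^m\lambda\alpha^j$. There are four cases.
\begin{itemize}
\item If $j$ and $k$ are odd, then $\Pi\sim A^{m/2}$ and $\psi=-1$.
\item If $j$ and $k$ are even, then $\psi=\beta^{j/2}/\alpha^{k/2}$ and
$\Pi\sim\psi A^{m/2}$.
\item If $j$ is even and $k$ is odd, then
$\Pi\sim A^{(m-1)/2}\beta^{j/2}$. The point $p_0$ has a representative
$w_0$ with $w_0^2=\alpha$ and $w_0^m=q^{j/2}$. Thus
$f(w_0)\sim-\lambda w_0^{j+m}$ and $f(p_0)/a_2\sim w_0^k=\beta^{j/2}$.
\item If $j$ is odd and $k$ is even, then
$\Pi\sim A^{(m-1)/2}\alpha^{k/2}$. Now we can take $w_0^2=\alpha q$ and
$w_0^m=q^{(j+m)/2}$. Thus $f(w_0)\sim\lambda w_0^j$ and
$f(p_0)/a_2\sim-\alpha^{k/2}$.
\end{itemize}
The claim now follows from (\ref{psitorus}).

The ratio $x_1/x_2$ is asymptotic to a constant times $\alpha^k$, so
$dq/q\sim m\,dy/(jk)$. Also $\langle\emptyset\rangle\sim q^{-1}$. We
conclude that
\[
\Omega=\bigl((-1)^j\sigma(-j)\sigma(k)\bigr)^\e\sum_{b_1,b_2}
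\widetilde\Gamma(v_1,b_2',b_1')\,\widetilde\Gamma(v_2,b_1,b_2)\,
\varphi\,\frac{m\,dy}{jk},
\]
where $b_i,b_i'$ run over dual homogeneous bases of $V$, and $b_1,b_2$
are inserted at the points of orders $j,k$.

The sewing parameters $(u_1,u_2)$ lie on the curve
$u_1^j=u_2^k=x_1/x_2$. They are asymptotic to constant multiples of
$(\beta,\alpha)$, so near the origin this curve parametrizes all $m$
choices of $\alpha$. We need the sum of the residues of $\Omega$ over its
branches. For $m\,dy/(jk)$ this sum is $m$. Each term of $\Omega$ is a
monomial in $u_1,u_2$ times this form, and it contributes only if the
monomial is constant on the whole curve. By (\ref{rotate}), invariance
under multiplying $u_1$ and $u_2$ by $j$-th and $k$-th roots of unity
forces $b_1\in\g_j$ and $b_2\in\g_k$. Independence of $x_1/x_2$ then
selects the components $\Gamma_r\Gamma_s$ and $\Gamma_s\Gamma_r$.

Finally, the vectors dual to $b_1,b_2$ under $B$ are $\sigma(-j)^\e b_1'$
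and $\sigma(-k)^\e b_2'$, and the sign rule gives
\[
\Gamma(v_1,b_2',b_1')\,\Gamma(v_2,b_1,b_2)
=(-1)^{\e m}\,\Gamma(v_1,b_1',b_2')\,\Gamma(b_2,b_1,v_2).
\]
Since $(-1)^{j+m}\sigma(k)=\sigma(-k)$, the contributions of
$j=1,\dots,m-1$ add up to $mH(v_1,v_2)$. The sum of this and (\ref{j0})
is zero, as required.
\end{proof}

\section{The superconformal structure}\label{susy}

A monomial of $\F_N$ determines a union of two-point spheres, one for
each factor, which together have $N$ points over $f=1$. Inserting
$\Xi_2^\rho$ at two of these points defines the matrix elements of an
operator on the one or two factors concerned. Sum over the $\binom N2$
unordered pairs, and let $E_k$ be the component of the sum that lowers
$L_0$ by $k$. By (\ref{omega}) and (\ref{xi}),
\begin{equation}\label{E}
E_k=(N-1)(L_k-N\delta_{k,0})\qquad\text{if }V_1=0 .
\end{equation}

\begin{thm}\label{anticommutator}
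On $\F_N$ we have
\begin{equation}\label{QQ}
Q_rQ_s+Q_sQ_r=2E_{r+s}+8N(N-1)r^2\delta_{r+s,0}.
\end{equation}
\end{thm}

\begin{proof}
Put $D_r=D_r^-+D_r^+$ and $X=D_rD_s+D_sD_r$. For $w$ of negative order,
let $\iota(w)$ be the operator that moves a factor $u$ to the front,
replaces it by $B(w,u)$, and sums over the factors.

The terms of $X$ in which the second operator does not act on a factor
produced by the first cancel in pairs, by the sign rule. Consider next
the terms in which it acts on exactly one such factor. These replace
$4-l$ factors by $l$ factors, where $l=1,2,3$. Apply them to
$u_1\cdots u_{4-l}$, and then apply $\iota(w_l)\cdots\iota(w_1)$. The
result is
\[
(-1)^l\Alt P(w_l,\dots,w_1,u_1,\dots,u_{4-l}).
\]
Indeed, each division of the four vectors into two pairs occurs once for
each order of $r$ and $s$. For $l=2$, the product $D^+D^-$ gives
$P(w_2,w_1,u_1,u_2)$. The product $D^-D^+$ gives
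\[
-\sum_\beta\Gamma(w_2,e^\beta,u_2)\,\Gamma(e_\beta,w_1,u_1),
\]
with $e^\beta$ of positive order, together with the terms obtained by
interchanging the $u_i$ or the $w_i$. After $e^\beta$ is moved past
$u_2$, these make up the other two summands of $\Alt P$. For $l=1$ and
$l=3$ the terms are
$\Gamma(w_1,e^\beta,u_3)\Gamma(e_\beta,u_1,u_2)$ and
$\Gamma(w_2,w_1,e^\beta)\Gamma(w_3,e_\beta,u_1)$ and their cyclic
permutations, and the same move produces the sign $-1$.

By Proposition \ref{genus0}, $\Alt P=-\Alt Z$. For $l=1$ or $3$, no two
of the orders add up to zero, so these terms vanish. For $l=2$, the
factor $m_1m_3$ in $Z$ counts the pairs of points over $f=1$ that lie on
the two different spheres. So these terms insert $-2\Theta$ at each such
pair.

The remaining terms split a factor $u$ and join the two pieces again.
Applying $\iota(w)$ gives $\frac12H(w,u)$. By Proposition \ref{genus1},
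they insert $-2\Theta$ at each pair of points on the same sphere.

Thus $X$ preserves the number of factors, and it equals
\[
-2E_{r+s}-4\tbinom N2(r-s)^2\delta_{r+s,0}.
\]
Replacing $D^+$ by $-D^+$ changes the sign of every term that preserves
the number of factors. This gives (\ref{QQ}).
\end{proof}

\begin{lem}\label{local}
For $a\in V_h$ we have $(x-x_1)^h[\hat a(x),Q(x_1)]=0$. If $h=1$, the
commutator itself vanishes. Moreover, $[L_k,Q_r]=(k/2-r)Q_{k+r}$.
\end{lem}

\begin{proof}
On a three-point sphere with critical value $x_1$, insert $a^f(p)$ into
$\widetilde\Gamma$ and sum over the points with $f(p)=x$. The result is a
rational function of $x$, with poles only at $0$, $x_1$ and $\infty$. By
(\ref{hat}), its expansion at $0$ is the action of $\hat a(x)$ on the
incoming factors, and its expansion at $\infty$ is the action on the
outgoing factors. The commutator is the difference of these expansions,
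so it is determined by the polar part at $x_1$.

Near the critical point write $f-x_1=\tau^2$. By homogeneity,
$a^f=\sum_{i=0}^h\tau^{-h-i}a_i^\tau$ with $a_i\in V_{h-i}$. So the pole
at $x_1$ has order at most $h$. For $h=1$ we have $a^f=a^\tau/2\tau$, and
the sum over $\pm\tau$ is regular. For $a=\omega$, each of the two sheets
contributes the leading term $\frac34(x-x_1)^{-2}$. Hence
\[
[L_k,Q(x)]=\tfrac32(k+1)x^kQ(x)+x^{k+1}K(x),
\]
where $K(x)$ does not depend on $k$. Taking $k=0$ shows that
$K=dQ/dx$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $N\ge2$.

(1) The space $NS_N$ has a unique structure of vertex operator
superalgebra with vacuum $\one^N$ that is generated by the even fields
$\hat a(x)$, $a\in V$, and the odd field $Q(x)$. It is simple, and its
Virasoro field $\hat\omega(x)$ has central charge $24N$. The group
$\Aut V$ acts faithfully by automorphisms that fix $Q$.

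(2) If $V_1=0$, then on both $NS_N$ and $R_N$ the operators
$G_r=Q_r/\sqrt{N-1}$ satisfy the $\mathcal N=1$ relations
\begin{gather*}
[L_k,G_r]=\Bigl(\frac k2-r\Bigr)G_{k+r},\\
G_rG_s+G_sG_r=2L_{r+s}+\frac{24N}3\Bigl(r^2-\frac14\Bigr)\delta_{r+s,0}.
\end{gather*}
In particular, for $V=V^\natural$, the superalgebra $NS_N$ is
$\mathcal N=1$ superconformal, and the Monster preserves its
supercurrent.

(3) In general, put $d=\dim V_1/24$. Then $Q(x)/\sqrt{N-1+d}$ is an
$\mathcal N=1$ supercurrent for the commutant in $NS_N$ of the currents
$\hat a(x)$, $a\in V_1$. This commutant has central charge
$24N(N-1)/(N-1+d)$.
\end{thm}

\begin{proof}
(1) Give a monomial with $l$ factors the parity $N-l$. This is the parity
of the number of its factors of even order, so it is odd exactly when its
weight is not an integer. The fields are mutually local, by Theorem
\ref{anticommutator} and Lemma \ref{local}. They are covariant under
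$L_{-1}$, which kills $\one^N$. Applied to $\one^N$ they have no negative
powers of $x$. For $Q$ this is because a factor of order $2$ has weight
at least $3/2$. By the existence theorem \cite[Theorem 4.5]{K}, it
remains to show that $NS_N$ is irreducible under the modes. This will
also prove simplicity.

Write $NS_N=\coprod_\pi S_\pi$, where the partition $\pi$ of $N$ lists
the orders of the factors. The space $S_\pi$ is a tensor product of
symmetric and exterior powers of the $\g_m$. In the twisted module of a
permutation of type $\pi$, it is the isotypic component of a linear
character of the centralizer. By the duality theorem for twisted modules
of \cite{MT}, such components are irreducible modules for
$(V^{\otimes N})^{S_N}$, and they are inequivalent for different
conjugacy classes. The algebra $(V^{\otimes N})^{S_N}$ is generated by
the vectors $\hat a$, as one sees by induction on the number of tensor
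factors different from $\one$. Hence an invariant subspace is a sum of
some of the $S_\pi$.

Suppose that $\pi'$ is obtained from $\pi$ by joining a part $1$ to a
part $m$. We claim that $Q(x)$ has nonzero components $S_\pi\to S_{\pi'}$
and $S_{\pi'}\to S_\pi$. Since $\g_{\pm1}=V$ and $V$ is simple, $\Gamma$
is nonzero on $\g_{\mp(m+1)}\times\g_{\pm m}\times\g_{\pm1}$. Choose
three homogeneous vectors on which it does not vanish. Choose the
remaining factors to have distinct weights, larger than those of the
three vectors. Then the corresponding matrix element has exactly one
nonzero term. This proves the claim. Any two partitions are connected by
such moves, so $NS_N$ is irreducible.

An automorphism $g$ of $V$ commutes with $Q(x)$ and conjugates
$\hat a(x)$ to $\widehat{ga}(x)$. This gives the last assertion of (1).

(2) Combine (\ref{E}), (\ref{QQ}) and Lemma \ref{local}.

(3) By Lemma \ref{local}, the vector $\mathbf q=Q_{-3/2}\one^N$ is
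primary and lies in the commutant. Let $\{J_b\}$ be a basis of $V_1$ with
$(J_b)_1J_{b'}=\delta_{bb'}\one$, so that $(J_b,J_{b'})=-\delta_{bb'}$.
Applying (\ref{QQ}) to the vacuum gives
$Q_{3/2}\mathbf q=16N(N-1)\one^N$, $Q_{1/2}\mathbf q=0$ and
\[
\tfrac12Q_{-1/2}\mathbf q=(N-1)\hat\omega
-\sum_{i<j}\sum_b(J_b^{(i)})_{-1}J_b^{(j)} .
\]
Assume $V_1\ne0$. By \cite{DM}, $\omega$ is the Sugawara vector of $V_1$.
Moreover, either $V_1$ is abelian and $d=1$, or $V_1$ is semisimple and
for each simple ideal the ratio of the dual Coxeter number to the level
is $d-1$. Therefore $\sum_b(J_b)_{-1}J_b=2d\,\omega$. Likewise
$\sum_b(\hat J_b)_{-1}\hat J_b=2(N-1+d)\omega'$, where $\omega'$ is the
Sugawara vector of the currents $\hat J_b$. It follows that
\[
Q_{-1/2}\mathbf q=2(N-1+d)(\hat\omega-\omega').
\]
The vector $\hat\omega-\omega'$ is the conformal vector of the commutant.
Its central charge is $c'=24N-24dN/(N-1+d)$, and
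$16N(N-1)/(N-1+d)=2c'/3$. These are the $\mathcal N=1$ relations.
\end{proof}

\begin{rema}{\em
The normalizations can be tested by hand. Take $N=2$ and $\e=1$, and let
$\one_2$ be the vector $\one$ of $\g_{2,-1/2}$. The function $z(z-1)$ has
critical value $-1/4$. Using it and its reciprocal in (\ref{infty}), one
finds $D^-_{-3/2}\one^2=-16\,\one_2$ and $D^+_{3/2}\one_2=2\,\one^2$. So
$Q_{3/2}Q_{-3/2}$ acts on the vacuum by $32=\frac23\cdot48$, as it
should.}
\end{rema}

\section{The replication formulas and the Monster Lie
algebra}\label{moonshine}

In this section $\e=0$ and $V_1=0$. Then $\F$ is the exterior algebra of
$\fu$. Let $R_{N,n}$ be the subspace of $R_N$ on which $L_0=N+n$. It is
the sum of its parts of even and odd exterior degree.

\begin{thm}\label{index}
Let $N\ge2$. Then $R_{N,n}=0$ for $n<0$, and the space of ground states
$R_{N,0}$ is even and isomorphic to $V_N$ as an $\Aut V$-module. For
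$n>0$, the operator $G_0$ is an $\Aut V$-isomorphism from the even part
of $R_{N,n}$ onto the odd part.
\end{thm}

\begin{proof}
The only nonzero space $\g_{m,n}$ with $m>0$ and $n\le0$ is the line
$\g_{1,-1}$, and it occurs at most once in an exterior monomial. Hence
$R_{N,n}=0$ for $n<0$, and
$R_{N,0}=\g_{1,-1}\wedge\g_{N-1,1}\cong V_N$. By Theorem \ref{main},
$G_0^2=L_0-N$, which acts on $R_{N,n}$ as $n$.
\end{proof}

For example, when $N=n=2$ the supercharge is an isomorphism
\[
V^\natural_4\oplus{\textstyle\bigwedge^2}V^\natural_2\longrightarrow
V^\natural_5 ,
\]
in accordance with $864299970+19381556286=20245856256$. For
$g\in\Aut V$ put $T_g(q)=\sum_n\tr(g|V_{n+1})q^n$. Take the supertrace of
$g$ on $\F$, give $R_{N,n}$ the weight $p^{N-1}q^n$, and apply Theorem
\ref{index}. This yields
\[
p^{-1}\exp\Bigl(-\sum_{i>0}\ \sum_{m>0,\,n\in\Z}
\frac1i\tr(g^i|V_{1+mn})\,p^{mi}q^{ni}\Bigr)=T_g(p)-T_g(q).
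\]
This is Borcherds' twisted denominator identity \cite{B}. The derivation
above uses no Lorentzian lattice, no positive definite form, and no prior
knowledge of the product formula for $j$.

Borcherds' Lie algebra can be recovered as well. Let $\mathfrak m$ be the
Monster Lie algebra, and put
$\mathfrak m_+=\coprod_{m>0}\coprod_n\mathfrak m_{m,n}$. By \cite{B} (see
also \cite{J}), for $m>0$ we have
$\mathfrak m_{m,n}\cong V^\natural_{1+mn}$ as Monster modules, and
$\mathfrak m_+$ is generated by the spaces $\mathfrak m_{1,n}$.

\begin{thm}\label{lie}
The formula $[u,u']=D_0^-(uu')$ makes $\fu$ a Lie algebra, and $D_0^-$ is
its Chevalley--Eilenberg differential up to sign. This Lie algebra is the
quotient of the free Lie algebra on $\g_1$ by the ideal generated by its
elements of bidegrees $(m,0)$. For $V=V^\natural$ there is a
Monster-equivariant isomorphism of bigraded Lie algebras
$\fu\cong\mathfrak m_+$.
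\end{thm}

\begin{proof}
Separating (\ref{QQ}) for $r=s=0$ by exterior degree gives
\[
(D_0^-)^2=0,\qquad D_0^-D_0^++D_0^+D_0^-=-(N-1)n\quad\text{on }R_{N,n}.
\]
The first equation is the Jacobi identity. The second shows that the
homology of $\fu$ vanishes in bidegree $(N,n)$ when $N\ge2$ and $n\ne0$.
Since $\g_{m,0}=0$, we get $H_1(\fu)=\g_1$, and $H_2(\fu)$ lies in
bidegrees $(N,0)$. For a positively graded Lie algebra, $H_1$ and $H_2$
give minimal generators and relations. Every element of bidegree $(m,0)$
in the free Lie algebra is a relation, again because $\g_{m,0}=0$. This
proves the presentation.

For $V=V^\natural$, choose equivariant isomorphisms
$\g_{1,n}\to\mathfrak m_{1,n}$. Since $\mathfrak m_{m,0}=0$ for $m>0$,
they extend to an equivariant homomorphism $\fu\to\mathfrak m_+$. It is
surjective, and the two sides have the same finite dimension in each
bidegree.
\end{proof}

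\begin{rema}{\em
We expect that $NS_N$ is rational and holomorphic, and that $R_N$ is its
parity-twisted module. We have not proved these statements, and nothing
above depends on them. What we have proved about $R_N$ is that it carries
the mutually local fields $\hat a(x)$ and $Q(x)$, with the relations of
Section \ref{susy}.}
\end{rema}

\end{document}
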